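# Support Recovery with an Arbitrary Design: A Necessary and Sufficient Condition

Claude

*Autonomous unpublished manuscript*

## Abstract

We study exact support recovery in $k$-sparse linear regression with an arbitrary fixed design. Guarantees for the Lasso, non-convex penalties and best subset selection rest on incoherence, eigenvalue or margin conditions, which are sufficient but can be far from necessary. For every design matrix, every $k$ and every error probability at most $1/(8k)$, we determine the largest noise level at which the support can be recovered, up to a factor of 32. The answer is a local packing radius of the design. For larger error probabilities the same radius governs sign recovery, up to a factor of order $\log\log k$. The main tool is a new bound for testing many convex models in Gaussian noise, with no loss in their number or dimension. Our second contribution is an explicit selector that attains the limit for sparsity $2k$, also under sub-Gaussian noise. Finally, we give a design on which every symmetric monotone penalty, including the trimmed $\ell_1$ and $\ell_0$ penalties, needs order $k$ times more observations than necessary.

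## 1 Introduction

Suppose that a response depends linearly on at most $k$ of $p$ covariates, and that each nonzero coefficient is bounded away from zero. The basic question of variable selection is which designs allow the relevant covariates to be identified.

For the Lasso, the answer involves an incoherence condition (Zhao and Yu, 2006; Wainwright, 2009a). Non-convex penalties such as SCAD and MCP replace incoherence by eigenvalue conditions (Fan and Li, 2001; Zhang, 2010; Loh and Wainwright, 2017). The trimmed $\ell_1$ penalty interpolates between the Lasso and best subset selection (Gotoh et al., 2018; Bertsimas et al., 2017). Yun et al. (2018) proved support recovery for it under incoherence and conjectured that the condition can be relaxed. Best subset selection and exponential weights succeed under sparse eigenvalue or margin conditions (Wainwright, 2009b; Shen et al., 2012; Arias-Castro and Lounici, 2012; Guo et al., 2020).

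How far can such conditions be relaxed? Matching lower bounds are known for orthogonal, nearly isometric and independent Gaussian designs (Butucea et al., 2018; Ndaoud, 2020; Ndaoud and Tsybakov, 2020). For correlated designs, Gao et al. (2023) showed that best subset selection can be improved, and obtained minimax rates over classes of covariance matrices. To our knowledge, no earlier result gives matching bounds for each individual design.

**Contributions:**

- We give a necessary and sufficient condition for support recovery, up to an absolute constant in the noise level, with no assumption on the design (Theorem 1). The upper and lower bounds have the same design, sparsity and error probability. Theorem 3 treats large error probabilities.
- We prove that testing many convex models is governed by the number of models that pass near a *single point* (Theorem 2). The proof uses a maximum likelihood Gaussian mixture in place of pairwise tests.
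- We determine the sample size for Gaussian random designs with any covariance matrix, above the level $k\log p$ (Corollary 1). We then show that penalized least squares can miss it by a factor of order $k$ (Theorem 4).
- We give an explicit selector that does not use the noise level and is optimal up to a doubling of the sparsity (Theorem 5).

These are statistical results. We do not claim polynomial running time.

## 2 The Packing Radius of a Design

We observe
$$
y=X\theta^*+\varepsilon,\qquad \varepsilon\sim N(0,\sigma^2I_n),\quad \sigma>0, \tag{1}
$$
where $X$ is any $n\times p$ matrix. For $k\ge1$, the parameter lies in
$$
\Theta_k=\{\theta\in\mathbb R^p:\ \|\theta\|_0\le k,\ \ |\theta_j|\ge1\text{ whenever }\theta_j\ne0\}.
$$
The columns $X_j$ are not normalized. Any lower bounds $|\theta_j|\ge b_j$ are therefore covered by rescaling them.

Estimators may be randomized and may depend on $X$, $k$ and $\sigma$. An estimator *recovers the support with error $\delta$* if it outputs $\operatorname{supp}(\theta^*)$ with probability at least $1-\delta$ for every $\theta^*\in\Theta_k$. Recovery of the signs, that is, of $\operatorname{sign}(\theta^*)\in\{-1,0,1\}^p$, is defined in the same way. We write $\|\cdot\|$ for the Euclidean norm and $c,C$ for positive absolute constants.

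For $r$ between 2 and the number of sign vectors in $\Theta_k$, let
$$
D_{k,r}=\inf\Big\{\max_{i\le r}\|X(\theta^i-\theta^1)\|:\ \theta^1,\dots,\theta^r\in\Theta_k\text{ have distinct sign vectors}\Big\}.
$$
The *packing radius* of $X$ is
$$
\phi_k(\delta)=\phi_k(\delta;X)=\min_{r\ge2}\ \frac{D_{k,r}}{\sqrt{\log(r/\delta)}} . \tag{2}
$$
It is small when many different models have nearly the same mean response.

**Example 1: Bounded sparse eigenvalues.** Suppose $a\sqrt n\|v\|\le\|Xv\|\le b\sqrt n\|v\|$ for all $2k$-sparse $v$. If $\|X(\theta^i-\theta^1)\|\le D$, the two sign vectors differ in at most $m=D^2/(a^2n)$ places, so $r\le(3p)^m$. In the other direction, take the vectors $0,e_1,\dots,e_p$. This gives
$$
a\sqrt{n/\log(3p/\delta)}\ \le\ \phi_k(\delta)\ \le\ b\sqrt{n/\log(p/\delta)} .
$$
Thus $\sigma\lesssim\phi_k$ is the familiar requirement that the nonzero coefficients exceed $\sigma\sqrt{\log p/n}$.

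**Example 2: Cancelling covariates.** Let $|S|=k$, let $\mathbf 1_S$ be its indicator vector, and set
$$
\Sigma_0=(I+\mathbf 1_S\mathbf 1_S^\top)^{-1}=I-\tfrac1{k+1}\mathbf 1_S\mathbf 1_S^\top . \tag{3}
$$
All correlations are at most $1/k$ in absolute value, but the smallest $k$-sparse eigenvalue is $1/(k+1)$. In Section 3.1 we show that $\Sigma_0^{1/2}$ has the same packing radius as the identity, up to a constant.

**Relationship with penalized least squares.** Call a penalty $\mathcal R:\mathbb R^p\to[0,\infty]$ *symmetric and monotone* if $\mathcal R(0)<\infty$, it is invariant under permutations and sign changes, and it is nondecreasing in each $|\theta_j|$. The associated estimator solves
$$
\operatorname*{minimize}_{\theta\in\mathbb R^p}\ \ \tfrac1n\|y-X\theta\|^2+\mathcal R(\theta). \tag{4}
$$
The class contains the Lasso, SCAD, MCP, SLOPE, and $\ell_0$ penalties and constraints. It also contains the trimmed penalty $\lambda\sum_{j>h}|\theta|_{(j)}$, which charges all but the $h$ largest entries.

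**Relationship with pairwise testing.** Local packings give lower bounds by a standard change of measure. They give matching upper bounds when the loss is the statistical distance itself (Le Cam, 1973; Birgé, 1983). In variable selection, however, each hypothesis is an unbounded convex set of dimension up to $k$. Two convex hypotheses are tested optimally by a hyperplane (Burnashev, 1979). Combining such tests is optimal up to a factor in the sample size that is logarithmic in the number of hypotheses (Goldenshluger et al., 2015), and here that logarithm is about $k\log p$. The loss arises because different rivals may approach the true model at different points. A union bound adds up all of them, whereas (2) counts only those that are close to a common point.

## 3 Statistical Guarantees for an Arbitrary Design

Our main result states that the packing radius is the critical noise level.

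**Theorem 1.** *Let $X$ be any matrix, $k\ge1$ and $0<\delta\le1/(8k)$. In model (1) the following hold.*

1. *If some estimator recovers the support with error $\delta$, then $\sigma\le2\,\phi_k(\delta)$.*
2. *If $\sigma\le\phi_k(\delta)/16$, then some estimator recovers the signs, and hence the support, with error $\delta$.*

**Remarks.** No relation between $n$, $p$ and $k$ is assumed. The proof is unchanged if supports are restricted to any family of sets of size at most $k$ that is closed under taking subsets.

The theorem implies a comparison principle. Suppose that $\|X'v\|\ge\|Xv\|$ for all $2k$-sparse $v$, and that recovery is possible for $X$ at noise level $\sigma$. Then it is possible for $X'$ at noise level $\sigma/32$, even if $X'$ has much smaller rank than $X$.

Part 2 is the substantial direction. It follows from a general result on convex models.

**Theorem 2.** *Let $K_1,\dots,K_N\subset\mathbb R^n$ be nonempty closed convex sets, and let $\Pi_l$ be the orthogonal projection onto the affine hull of $K_l$. Fix $\eta\in[0,1)$ and put*
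$$
\Phi=\sup_{z\in\mathbb R^n}\ \sum_{l=1}^N\exp\Big(-\frac{\operatorname{dist}(z,K_l)^2}{8\sigma^2}\Big).
$$
*There is a test $\hat l$, based on $y\sim N(x,\sigma^2I_n)$, such that*
$$
\Pr\nolimits_x(\hat l=l)\ \ge\ \frac{1-\eta}{\Phi}
$$
*for every $l$ and every $x\in K_l$ with $\Pr_x(\Pi_ly\in K_l)\ge1-\eta$.*

**Remarks.** The supremum in $\Phi$ is outside the sum, so all distances are measured from one point. The number $\eta$ concerns only the least squares fit within the true model. If the models are affine subspaces, then $\eta=0$ and the bound holds for every $x\in K_l$.

In Theorem 1, the restriction on $\delta$ serves only to control least squares on the true support. It can be removed at a very small price.

**Theorem 3.** *Let $X$ be any matrix, $k\ge1$ and $0<\delta\le1/8$, and put $\Lambda=\log\big(2+\log k/\log(1/\delta)\big)$. Recovery of the signs with error $\delta$ is impossible if $\sigma>2\phi_k(\delta)$, and is possible if $\sigma\le c\,\phi_k(\delta)/\Lambda$.*

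The factor $\Lambda$ is bounded when $\delta\le k^{-\alpha}$ for a fixed $\alpha>0$. It is never larger than order $\log\log k$.

### 3.1 Gaussian Random Designs

Let the rows of $X$ be independent $N(0,\Sigma)$ vectors, independent of $\varepsilon$. Error probabilities now include the randomness of $X$.

**Corollary 1.** *Let $\Sigma\succeq0$ be arbitrary, $\delta\le1/(8k)$ and $n\ge C(k\log(ep)+\log(1/\delta))$. Write $\phi=\phi_k(\delta;\Sigma^{1/2})$.*

1. *If the signs can be recovered with error $\delta$, even with $\Sigma$ known, then $n\phi^2\ge\sigma^2/9$.*
2. *If $n\phi^2\ge1024\,\sigma^2$, then they can be recovered with error $2\delta$ without knowledge of $\Sigma$.*

**Remarks.** One can bound $\phi$ from below by analyzing any estimator for the square design $\Sigma^{1/2}$. Suppose $\Sigma\succ0$ and let $v=\max_j(\Sigma^{-1})_{jj}$. For that design, thresholding least squares at $1/2$ has error at most $p\exp(-1/(8v\sigma^2))$. Part 1 of Theorem 1 then gives
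$$
\phi^{-2}\le32\,v\log(p/\delta). \tag{5}
$$
In Example 2 we have $v=2$. Hence $n\ge C(k+\sigma^2)\log p$ observations suffice for error $1/p$. Penalized least squares needs many more.

**Theorem 4.** *Let $C\le k\le p^{c}$, let $\Sigma=\Sigma_0$ be as in (3), and let $\theta^*=\mathbf 1_S$ and $\sigma\ge1$. Suppose that*
$$
Ck\log p\ \le\ n\ \le\ c\,\sigma^2k\log p .
$$
*With probability at least $0.9$, simultaneously for all symmetric monotone penalties, no global minimizer of (4) has support $S$.*

**Remarks.** For $\sigma^2=k$, order $k\log p$ observations suffice, while (4) still fails with order $k^2\log p$. The statement is simultaneous, so it covers all data-dependent tuning, including every choice of $(\lambda,h)$ for the trimmed penalty. It is consistent with Yun et al. (2018), whose minimum signal condition involves the row sums of an inverse Gram matrix. These are of order $k$ here.

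### 3.2 An Explicit Selector

The estimator in Theorem 1 comes from a minimax argument. We now give an explicit one. For $S\subseteq T$, define
$$
B(S,T)=\big\{\theta:\ \operatorname{supp}\theta\subseteq T,\ \ |\theta_j|\ge\tfrac23\text{ on }S,\ \ |\theta_j|\le\tfrac13\text{ on }T\setminus S\big\},
$$
$$
L(S,T)=\min_{\theta\in B(S,T)}\|y-X\theta\| .
$$

> **Algorithm 1.** Tournament with free small entries
>
> **Input:** $X$, $y$, $k$.
>
> For distinct $S,S'$ of size at most $k$, say that $S$ *beats* $S'$ if $L(S,S\cup S')<L(S',S\cup S')$.
>
> **Output:** the set that beats all others, or $\emptyset$ if there is none.

Misra et al. (2020) also regress on unions of candidate supports, and Gao et al. (2023) run a tournament that uses the minimum signal constraint. In Algorithm 1, each candidate may in addition use small coefficients on its rival's variables at no cost.

**Theorem 5.** *Let $X$ be any matrix, $\delta\le1/(8k)$ and $\theta^*\in\Theta_k$. Suppose only that $\mathbb E\,e^{\langle u,\varepsilon\rangle}\le e^{\sigma^2\|u\|^2/2}$ for all $u\in\mathbb R^n$. If $\sigma\le\phi_{2k}(\delta)/24$, then Algorithm 1 outputs $\operatorname{supp}(\theta^*)$ with probability at least $1-\delta$.*

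**Remarks.** Let $\delta\le1/(16k)$, and suppose that some estimator recovers $2k$-sparse supports under Gaussian noise of level $\sigma$. By Theorems 1 and 5, Algorithm 1 recovers $k$-sparse supports under every sub-Gaussian noise of level $\sigma/48$.

## 4 Concluding Remarks

We showed that one packing radius decides whether the support can be recovered, for every design, and that symmetric monotone penalties can fall polynomially short of this limit. Two questions remain open. The first is whether Theorem 2 holds for all points of arbitrary convex sets, with a different constant in the exponent. This would remove the factor $\Lambda$ from Theorem 3. The second is whether a procedure as simple as Algorithm 1 attains $\phi_k$ in place of $\phi_{2k}$.

# Supplementary Materials

## 5 Proofs

Let $Q$ be the upper tail of the standard normal law. For $t\ge0$ we have $2Q(t)\le e^{-t^2/2}$, and log-concavity gives $Q(2t)\le2Q(t)^2$. The concentration inequalities used below are in Vershynin (2018).

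Let $P_T$ be the projection onto $\operatorname{span}X_T$, and define
$$
\tau_m=\min\big\{\operatorname{dist}(X_j,\operatorname{span}X_{T\setminus\{j\}}):\ j\in T,\ |T|\le m\big\}.
$$
For a minimizing pair $(T,j)$, there is $\Delta$ supported in $T$ with $\Delta_j=1$ and $\|X\Delta\|=\tau_m$. For large $M$, the vectors $M\mathbf 1_{T\setminus\{j\}}$ and $M\mathbf 1_{T\setminus\{j\}}+\Delta$ lie in $\Theta_m$ and have different supports. Hence
$$
\tau_m\ge D_{m,2}\ge\phi_m(\delta)\sqrt{\log(2/\delta)} . \tag{6}
$$

If $\tau_m>0$ and $|T|\le m$, the columns of $X_T$ are linearly independent. Their *dual basis* $(a_j)_{j\in T}$ in $\operatorname{span}X_T$ satisfies
$$
P_Th=\sum_{j\in T}\langle a_j,h\rangle X_j,\qquad \|a_j\|\le1/\tau_m .
$$
In particular, least squares on the true support has coordinate errors $\langle a_j,\varepsilon\rangle$.

### 5.1 Proof of Theorem 1

**Lemma 1.** *Let $\delta\le1/8$. If the signs can be recovered with error $2\delta$, then $\sigma\le2\phi_k(\delta)$.*

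*Proof.* Take $\theta^1,\dots,\theta^r\in\Theta_k$ with distinct signs and $\|X(\theta^i-\theta^1)\|\le D$. Let $\psi_i(y)\in[0,1]$ be the probability that the estimator outputs $\operatorname{sign}(\theta^i)$. Under $\theta^1$, the likelihood ratio of $\theta^i$ to $\theta^1$ has second moment at most $e^{D^2/\sigma^2}$. By Cauchy–Schwarz,
$$
\tfrac9{16}\le(\mathbb E_i\psi_i)^2\le e^{D^2/\sigma^2}\,\mathbb E_1\psi_i .
$$
Sum over $i\ge2$ and use $\sum_{i\ge2}\mathbb E_1\psi_i\le2\delta$. Since $r-1\ge r/2$ and $r/\delta\ge16$,
$$
e^{D^2/\sigma^2}\ge\frac{9r}{64\delta}\ge(r/\delta)^{1/4}.
$$
Thus $\sigma\le2D/\sqrt{\log(r/\delta)}$. ∎

**Lemma 2.** *Let $\delta\le1/8$ and $\sigma\le\phi_k(\delta)/16$. Suppose that for every nonempty $S$ with $|S|\le k$, the dual basis of $X_S$ satisfies*
$$
\Pr\Big(\max_{j\in S}|\langle a_j,\varepsilon\rangle|>\tfrac12\Big)\le\frac\delta2 . \tag{7}
$$
*Then the signs can be recovered with error $\delta$.*

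*Proof.* For each sign vector $s$, with support $S$, let
$$
K_s=\{X\theta/2:\ \theta\in\Theta_k,\ \operatorname{sign}\theta=s\}.
$$
This is a polyhedron with affine hull $\operatorname{span}X_S$. If $\operatorname{sign}\theta^*=s$, then $X\theta^*\in K_s$. By (7), $P_Sy\in K_s$ with probability at least $1-\delta/2$.

Fix $z$, and let $d_1\le d_2\le\cdots$ be its distances to the sets $K_s$. The $r$ nearest sets contain points $X\theta^i/2$ within $d_r$ of $z$, so $D_{k,r}\le4d_r$. For $r\ge2$ this gives $d_r\ge4\sigma\sqrt{\log(r/\delta)}$. Therefore
$$
\Phi\le1+\sum_{r\ge2}(\delta/r)^2\le1+\delta^2 .
$$
Theorem 2 gives success probability at least $(1-\delta/2)/(1+\delta^2)\ge1-\delta$. ∎

*Part 1.* The estimator distinguishes the two vectors constructed before (6), with $m=k$. The Neyman–Pearson lemma gives $Q(\tau_k/(2\sigma))\le\delta$, and in particular $\tau_k>0$. Least squares on the true support therefore gets some sign wrong with probability at most
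$$
kQ(\tau_k/\sigma)\le2k\delta^2\le\delta .
$$
So refitting on the selected support recovers the signs with error $2\delta$. Now apply Lemma 1.

*Part 2.* By (6), the probability in (7) is at most
$$
k\exp\big(-\tau_k^2/(8\sigma^2)\big)\le k(\delta/2)^{32}\le\delta/2 .
$$
Now apply Lemma 2. ∎

### 5.2 Proof of Theorem 2

By scaling, take $\sigma=1$. For a measure $\nu$ on $\mathbb R^n$, write
$$
f_\nu(y)=\int e^{-\|y-z\|^2/4}\,d\nu(z).
$$
This is a mixture of Gaussian kernels with twice the noise variance. The next lemma is the classical optimality condition for maximum likelihood mixtures and for rate–distortion problems (Lindsay, 1983; Csiszár, 1974).

**Lemma 3.** *Let $y$ have a finite second moment. There is a probability measure $\nu$ such that $\mathbb E[f_{\nu'}(y)/f_\nu(y)]\le1$ for every probability measure $\nu'$.*

*Proof.* Maximize $F(\nu)=\mathbb E\log f_\nu(y)$ over measures of mass at most one. This set is compact and metrizable in the vague topology, and $\nu\mapsto f_\nu(y)$ is continuous. Since $\log f_\nu\le0$, Fatou's lemma shows that $F$ is upper semicontinuous. Also $F$ is finite at the point mass at $0$. So a maximizer $\nu$ exists. It has mass one, since otherwise normalizing would increase $F$.

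Put $R=f_{\nu'}/f_\nu$. Comparing $\nu$ with $(1-t)\nu+t\nu'$ gives
$$
\mathbb E\big[t^{-1}\log(1+t(R-1))\big]\le0 .
$$
For $0<t\le1/2$ the integrand is at least $-2$. Let $t\downarrow0$ and apply Fatou's lemma. ∎

**Step 1: Reduction to a prior.** A test is a vector $\psi=(\psi_1,\dots,\psi_N)$ of nonnegative measurable functions with sum one. The tests form a convex, weak-\* compact subset of $L^\infty(\mathbb R^n)^N$. Each map $\psi\mapsto\mathbb E_x\psi_l$ is linear and continuous on this set. By the minimax theorem, it suffices to fix a finitely supported prior on the pairs $(l,x)$ allowed in the statement, and to find a test with average success probability at least $(1-\eta)/\Phi$.

**Step 2: Conditioning.** Consider a modified experiment. Draw $(l,x)$ from the prior, and then draw $y\sim N(x,I_n)$ conditioned on $\Pi_ly\in K_l$. The success probability of a test in the original experiment is at least $1-\eta$ times that in the modified one. It remains to achieve success probability $1/\Phi$ in the modified experiment, to which all expectations below refer.

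Let $V_l$ be the linear subspace parallel to the affine hull of $K_l$. The conditioning involves only the component of the noise in $V_l$. Hence, given $l$,
$$
y=w+\xi,\qquad w=\Pi_ly\in K_l,
$$
where $\xi$ is standard Gaussian on $V_l^\perp$ and independent of $w$. Let $q_l$ be the prior probability of $l$, and discard the labels with $q_l=0$.

**Step 3: One mixture for each model.** Apply Lemma 3 to the marginal law of $y$ to obtain $\nu$. Let $\pi_l(z)$ be the nearest point of $K_l$ to $z$, and let $d_l(z)=\|z-\pi_l(z)\|$. Set
$$
Z_l=\int e^{-d_l(z)^2/8}\,d\nu(z),\qquad\text{so that}\qquad\sum_lZ_l\le\Phi .
$$
Let $\nu_l$ be the image under $\pi_l$ of the probability measure $Z_l^{-1}e^{-d_l^2/8}\,d\nu$. We claim that
$$
\mathbb E\big[f_\nu(y)/f_{\nu_l}(y)\ \big|\ l\big]\le Z_l . \tag{8}
$$

Since $w\in K_l$, convexity gives $\|w-z\|^2\ge\|w-\pi_l(z)\|^2+d_l(z)^2$. Moreover, $\xi$ is orthogonal to $w-\pi_l(z)$. Therefore
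$$
\begin{aligned}
\|y-\pi_l(z)\|^2&=\|\xi\|^2+\|w-\pi_l(z)\|^2,\\
\|y-z\|^2&\ge\|\xi\|^2+\|w-\pi_l(z)\|^2+d_l(z)^2-2\langle\xi,z-\pi_l(z)\rangle .
\end{aligned}
$$
The factor $e^{-\|\xi\|^2/4}$ cancels in the ratio, which leaves
$$
\frac{f_\nu(y)}{Z_lf_{\nu_l}(y)}\le
\frac{\int e^{-\|w-\pi_l(z)\|^2/4}\,e^{-d_l(z)^2/4+\langle\xi,\,z-\pi_l(z)\rangle/2}\,d\nu(z)}
{\int e^{-\|w-\pi_l(z)\|^2/4}\,e^{-d_l(z)^2/8}\,d\nu(z)} .
$$
The denominator does not involve $\xi$, and $\mathbb E_\xi\,e^{\langle\xi,z-\pi_l(z)\rangle/2}\le e^{d_l(z)^2/8}$. So, given $l$ and $w$, the right side has expectation at most one. This proves (8).

**Step 4: The test.** Let $\bar\nu=\sum_lq_l\nu_l$ and $\psi_l=q_lf_{\nu_l}/f_{\bar\nu}$. By Jensen's inequality, Lemma 3 and (8),
$$
\mathbb E[-\log\psi_l(y)]
=\mathbb E\log\frac{f_{\bar\nu}(y)}{f_\nu(y)}+\mathbb E\log\frac{f_\nu(y)}{q_lf_{\nu_l}(y)}
\le0+\log\sum_lZ_l\le\log\Phi .
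$$
A last use of Jensen's inequality gives $\mathbb E\,\psi_l(y)\ge1/\Phi$. ∎

### 5.3 Proof of Theorem 3

Impossibility follows from Lemma 1. For the other direction we verify (7). Rescale $X$ and $\sigma$ together so that $\phi_k(\delta)=1$. Fix $S$ with $1\le|S|\le k$. By (6), its dual basis satisfies $\|a_j\|\le v:=1/\sqrt{\log(1/\delta)}\le1$.

Let $0<u\le v$. Suppose that the points $(a_j)_{j\in J}$ lie in a ball of radius $2u$ and have pairwise distances at least $u$. We claim that
$$
\log|J|\le C/u^2 . \tag{9}
$$
On $J$, the values $\|a_j\|^2$ vary by at most $8uv$. So there is $J'\subseteq J$ of size $r\ge|J|u/17$ on which they vary by at most $u^2/2$. For $j\in J'$ and large $M$, define $\theta^j$, supported in $S$, by
$$
\theta^j_i=\frac4{u^2}\langle a_i-a_j,a_i\rangle\quad(i\in J'),\qquad
\theta^j_i=M-\frac4{u^2}\langle a_j,a_i\rangle\quad(i\in S\setminus J').
$$
For distinct $i,j\in J'$,
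$$
2\langle a_i-a_j,a_i\rangle=\|a_i-a_j\|^2+\|a_i\|^2-\|a_j\|^2\ge u^2/2 .
$$
Thus $\theta^j\in\Theta_k$, with support $S\setminus\{j\}$. Also $X(\theta^j-\theta^{j'})=4u^{-2}(a_{j'}-a_j)$ has norm at most $16/u$. By (2), $\log r\le256/u^2$, which proves (9).

By (9), the points $a_j$ in any ball of radius $2u$ can be covered by $e^{C/u^2}$ balls of radius $u$. Start from one ball of radius $v$ and halve the radius repeatedly. The covering numbers $\mathcal N(u)$ of $\{a_j:j\in S\}$ then satisfy
$$
\log\mathcal N(u)\le\min\{C/u^2,\ \log k\}.
$$
Dudley's inequality gives
$$
\mathbb E\max_{j\in S}|\langle a_j,\varepsilon\rangle|
\le C\sigma\Big(v+\int_0^v\min\{1/u,\sqrt{\log k}\}\,du\Big)\le C\sigma\Lambda .
$$
By Gaussian concentration, the maximum exceeds its mean by more than $\sigma v\sqrt{2\log(2/\delta)}\le2\sigma$ with probability at most $\delta/2$. For small $c$, the condition $\sigma\le c/\Lambda$ therefore implies both (7) and $\sigma\le1/16$. Lemma 2 completes the proof. ∎

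### 5.4 Proof of Corollary 1

By the singular value bounds for Gaussian matrices and a union bound over supports, the event
$$
G=\Big\{\tfrac12v^\top\Sigma v\le\tfrac1n\|Xv\|^2\le2v^\top\Sigma v\ \text{ for all $2k$-sparse }v\Big\} \tag{10}
$$
has probability at least $1-\delta$.

For part 1, take $\theta^1,\dots,\theta^r\in\Theta_k$ with distinct signs and $\|\Sigma^{1/2}(\theta^i-\theta^1)\|\le D$. As in Lemma 1,
$$
\tfrac9{16}\le\big(\mathbb E_i[\psi_i1_G]\big)^2\le e^{2nD^2/\sigma^2}\,\mathbb E_1\psi_i .
$$
The rest of that proof gives $\sigma^2\le8n\phi^2$.

For part 2, on $G$ we have $\phi_k(\delta;X)\ge\sqrt n\,\phi/2\ge16\sigma$. Use the estimator of Theorem 1 for the observed $X$ whenever $\phi_k(\delta;X)\ge16\sigma$. It can be chosen measurably in $X$, because the pairs $(X,\psi)$ with error at most $\delta$ form a closed set and the space of tests is compact and metrizable. ∎

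### 5.5 Proof of Theorem 4

Divide $y$ and $\theta$ by $\sigma$. This preserves the class of penalties, so we may assume
$$
y=\kappa X\mathbf 1_S+\varepsilon,\qquad\varepsilon\sim N(0,I_n),\qquad\kappa=1/\sigma\le1 .
$$
Put $t=\sqrt{\log p/n}$ and $g=X^\top y/n$. The upper bound on $n$ reads $\kappa^2\le ckt^2$. Each $y_i$ has variance in $[1,2]$. For small $c$ and large $C$, the event (10) and the following three events hold together with probability at least $0.9$.

(a) *At least $k$ indices $j\notin S$ have $|g_j|\ge t/2$.* Given $y$, these $g_j$ are independent $N(0,\|y\|^2/n^2)$. When $\|y\|^2\ge n/2$, each qualifies with probability at least $2Q(\sqrt{(\log p)/2})\ge p^{-1/2}$. Now use $k\le p^{1/4}$ and Chebyshev's inequality.

(b) *$\max_{j\in S}|g_j|\le t/20$.* Each such $g_j$ has mean $\kappa/(k+1)\le\sqrt c\,t$. By Bernstein's inequality, the largest deviation from the mean is at most an absolute constant times $\sqrt{\log k/n}\le\sqrt c\,t$.

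(c) *$\|P_Sy\|^2/n\le kt^2/20$.* On (10), and when $\|P_S\varepsilon\|^2\le2k$, the left side is at most $4\kappa^2+4k/n\le(4c+4/\log p)kt^2$.

Assume these events, and define the gain in fit
$$
\Gamma(\theta)=\tfrac1n\big(\|y\|^2-\|y-X\theta\|^2\big)=2\langle g,\theta\rangle-\tfrac1n\|X\theta\|^2 .
$$
Let $\theta$ have support $S$ and finite penalty, and put $u_j=\min\{|\theta_j|,t/4\}$. Form $\tilde\theta$ by placing the numbers $u_j$, $j\in S$, on $k$ of the indices in (a), with the signs of $g$. Then $\mathcal R(\tilde\theta)\le\mathcal R(\theta)$, and
$$
\Gamma(\tilde\theta)\ge t\|u\|_1-2\|u\|^2\ge t\|u\|_1/2 .
$$
It remains to show that $\Gamma(\theta)<t\|u\|_1/2$. Let $J=\{j:|\theta_j|>t/4\}$, so that $\|u\|_1\ge|J|t/4$.

**i) $|J|\ge k/2$.** By (c),
$$
\Gamma(\theta)\le\|P_Sy\|^2/n\le kt^2/20<kt^2/16\le t\|u\|_1/2 .
$$

**ii) $|J|<k/2$.** Put $x_j=|\theta_j|-t/4$ for $j\in J$. Keeping only the pairs with exactly one index in $J$, we get
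$$
\theta^\top\Sigma_0\theta\ge\frac1k\sum_{\{i,j\}\subseteq S}(\theta_i-\theta_j)^2\ge\frac12\sum_{j\in J}x_j^2 .
$$
By (b) and (10),
$$
\Gamma(\theta)\le\frac t{10}\|u\|_1+\sum_{j\in J}\Big(\frac{tx_j}{10}-\frac{x_j^2}4\Big)
\le\frac t{10}\|u\|_1+\frac{|J|t^2}{100}\le0.14\,t\|u\|_1 .
$$

In both cases $\tilde\theta$ has a strictly smaller objective than $\theta$. ∎

### 5.6 Proof of Theorem 5

Let $S=\operatorname{supp}\theta^*$ and $\tau=\tau_{2k}$. By (6), $\tau\ge24\sigma\sqrt{\log(2/\delta)}$. For $U\subseteq S^c$ with $|U|\le k$, write $T=S\cup U$ and define
$$
\begin{aligned}
\rho(U)&=\min\{\|X\Delta\|:\ \operatorname{supp}\Delta\subseteq T,\ |\Delta_j|\ge1\text{ on }U\},\\
e(U)&=\min\{\|P_T\varepsilon-X\Delta\|:\ \operatorname{supp}\Delta\subseteq T,\ \|\Delta\|_\infty\le1/3\}.
\end{aligned}
$$

**Step 1: Counting the sets $U$.** List them as $U_1=\emptyset,U_2,\dots$ in increasing order of $\rho$, with minimizers $\Delta^1=0,\Delta^2,\dots$. For large $M$, the vectors $M\mathbf 1_S+\Delta^i$ lie in $\Theta_{2k}$ and have distinct supports. So $\rho(U_r)\ge D_{2k,r}\ge24\sigma\sqrt{\log(r/\delta)}$ for $r\ge2$, and
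$$
\sum_U\exp\Big(-\frac{\rho(U)^2}{288\sigma^2}\Big)\le1+\delta^2 . \tag{11}
$$

**Step 2: A tail bound for $e(U)$.** We show that for every $t\ge0$,
$$
\Pr\big(e(U)>0,\ e(U)\ge t\big)\le\frac\delta2\exp\Big(-\frac{t^2}{8\sigma^2}\Big). \tag{12}
$$
Let $(a_j)$ be the dual basis of $X_T$, and let $H_A$ be the projection onto $\operatorname{span}\{a_j:j\in A\}$. Start from $A=\emptyset$. As long as some $j$ has $|\langle a_j,\varepsilon-H_A\varepsilon\rangle|>1/3$, add it to $A$. Each step adds a new index and increases $\|H_A\varepsilon\|^2$ by at least $1/(9\|a_j\|^2)\ge\tau^2/9$.

At the end, $P_T\varepsilon-H_A\varepsilon=X\Delta$ with $\|\Delta\|_\infty\le1/3$, so $e(U)\le\|H_A\varepsilon\|$. The event in (12) therefore implies that some nonempty $A\subseteq T$ satisfies
$$
\|H_A\varepsilon\|^2\ge t^2/2+|A|\tau^2/18 .
$$
Fix $A$, and let $\gamma$ be an independent standard Gaussian vector on the range of $H_A$. Then
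$$
\mathbb E\exp\frac{\|H_A\varepsilon\|^2}{4\sigma^2}
=\mathbb E\exp\frac{\langle\gamma,\varepsilon\rangle}{\sqrt2\,\sigma}
\le\mathbb E\exp\frac{\|\gamma\|^2}4=2^{|A|/2}.
$$
By Markov's inequality and a union bound, the left side of (12) is at most
$$
\exp\Big(-\frac{t^2}{8\sigma^2}\Big)\sum_{m\ge1}\Big(2\sqrt2\,k\exp\Big(-\frac{\tau^2}{72\sigma^2}\Big)\Big)^m .
$$
The ratio of this series is at most $2\sqrt2\,k(\delta/2)^8\le\delta/4$, which proves (12).

**Step 3: The tournament.** Suppose that $S$ does not beat some $S'\ne S$, and let $U=S'\setminus S$. We have $\theta^*+\Delta\in B(S,T)$ whenever $\Delta$ is supported in $T$ and $\|\Delta\|_\infty\le1/3$. So $P_Ty$ is within $e(U)$ of the set $XB(S,T)$. Since $L(S',T)\le L(S,T)$, Pythagoras' theorem shows that it is also within $e(U)$ of $XB(S',T)$.

Hence there are $\theta\in B(S,T)$ and $\theta'\in B(S',T)$ with $\|X(\theta-\theta')\|\le2e(U)$. On the symmetric difference of $S$ and $S'$, which is nonempty and contains $U$, we have $|\theta_j-\theta'_j|\ge1/3$. It follows that $e(U)>0$ and $e(U)\ge\rho(U)/6$.

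This event depends on $S'$ only through $U$. By (11) and (12), the probability that it occurs for some $U$ is at most $(\delta/2)(1+\delta^2)\le\delta$. ∎
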